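\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{a4wide}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Image}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Eigenvalue estimates and smoothed distance functions]
{Eigenvalue estimates for differential forms from smoothed distance functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
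We give a short direct proof of Lott's upper bounds for the positive
eigenvalues of the differential form Laplacian. The test forms are wedge
products of differentials of smoothed distance functions, and no limit space
is used. In the noncollapsing case, a lower Ricci curvature bound suffices.
In the general case, we correct the numerical value in the strainer hypothesis.
\end{abstract}

\maketitle

\section{Introduction} \label{sec1}

Let $M$ be a closed connected Riemannian manifold of dimension $n$. List the
positive eigenvalues of $dd^* + d^*d$ on $p$-forms, with multiplicity, as
$\lambda_{1,p} \le \lambda_{2,p} \le \ldots$. Cheng bounded $\lambda_{k,0}$
from above using the diameter and a lower Ricci curvature bound \cite{Cheng}.
Dodziuk treated all $p$, with two-sided control of the curvature and a lower
bound on the injectivity radius \cite{Dodziuk}. Lott showed that a lower
sectional curvature bound is enough, when combined with a lower volume bound
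\cite[Theorem 1.3]{Lott} or, more generally, with a strainer
\cite[Theorem 1.6]{Lott}.

We derive both of Lott's estimates from one elementary construction. The first
estimate comes out under a weaker curvature assumption.

\begin{theorem} \label{thmvol}
Suppose that $\Ric_M \ge (n-1)K g_M$, that $M$ has diameter $D$ and that
$\vol(M) \ge v > 0$. Then for all $k \ge 1$ and $0 \le p \le n$,
\begin{equation}
\lambda_{k,p} \le C_1(n, KD^2, vD^{-n}) \, \frac{k^{\frac{2}{n}}}{D^2}.
\end{equation}
\end{theorem}

The second estimate, which is the main one, allows $M$ to collapse. Suppose
that the sectional curvatures of $M$ are at least $K$, and let
$\tilde{\measuredangle}$ denote comparison angles in the model surface of
curvature $K$. Points $\{a_i,b_i\}_{i=1}^s$ at distance $S$ from $m \in M$
form an {\em $s$-strainer of quality $\delta$ and size $S$} at $m$
\cite[\S 5]{BGP} if
\begin{equation} \label{strainer}
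\tilde{\measuredangle} a_i m b_i > \pi - \delta
\quad \text{and} \quad
\tilde{\measuredangle} a_i m a_j, \ \tilde{\measuredangle} a_i m b_j, \
\tilde{\measuredangle} b_i m b_j > \frac{\pi}{2} - \delta
\quad \text{for } i \neq j.
\end{equation}
(If $K > 0$ then it is understood that $S < \pi/\sqrt{K}$, so that these
angles are defined.)

\begin{theorem} \label{thmstr}
Let $1 \le s \le n$, and let $\delta \in (0, \frac{\pi}{2})$ satisfy
\begin{equation} \label{quality}
(s-1) \tan \delta < 1.
\end{equation}
Suppose that the sectional curvatures of $M$ are at least $K$, and that some
point of $M$ has an $s$-strainer of quality $\delta$ and size $S$. Then for
all $k \ge 1$ and $0 \le p \le s$,
\begin{equation} \label{main}
\lambda_{k,p} \le C_2(n, s, \delta, KS^2) \, \frac{k^{\frac{2}{s}}}{S^2}.
\end{equation}
\end{theorem}

\begin{remark}
In \cite[Theorem 1.6]{Lott} the quality is $\delta = \frac{1}{10}$ for every
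$s$, a value described there as arbitrary. In fact, it has to depend on $s$.
For $\delta = \frac{1}{10}$, condition (\ref{quality}) says that $s \le 10$,
and we show in Section \ref{sec4} that (\ref{main}) is false for this $\delta$
whenever $11 \le s \le n$. So Theorem \ref{thmstr} gives Lott's statement for
every pair $(n,s)$ for which it is true. It also gives the statement for all
pairs once $\frac{1}{10}$ is replaced by $\frac{1}{s}$, which always satisfies
(\ref{quality}).
\end{remark}

\begin{remark}
We prove (\ref{main}) for the Laplacian on exact $p$-forms, $1 \le p \le s$,
or equivalently on $\Omega^{p-1}(M)/\Ker(d)$. This is the refinement noted in
\cite[Remark 1.10]{Lott}. We consider only closed manifolds, and do not
revisit the results of \cite{Lott} about Laplacians on singular spaces.
\end{remark}

\begin{remark}
Upper bounds in all degrees under a lower Ricci curvature bound appear in
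\cite{BM,BMT,Takahashi}, with a lower bound on the injectivity radius. We have
not found Theorem \ref{thmvol} in the literature. For noncollapsing manifolds
with a lower sectional curvature bound, lower eigenvalue bounds and spectral
convergence have recently been deduced from biLipschitz stability
\cite{Stability,GT}.
\end{remark}

Lott argues by contradiction and pulls forms back from a limiting Alexandrov
space. The difficulty is to keep the pullbacks away from $\Ker(d)$ during a
collapse. For this he uses Yamaguchi's fibration theorem, compares the volumes
of the fibers by gradient flows of semiconcave functions, constructs a
controlled closed form with integral one on each fiber, and integrates over
the fibers.

We work on $M$ itself, with test forms $du_1 \wedge \ldots \wedge du_p$. Such a
form is exact, so it is automatically orthogonal to the harmonic forms. If the
$u_i$'s have bounded gradients then its codifferential is controlled by their
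Hessians. These are controlled in $L^2$ by the Bochner formula for
{\em functions}, which involves only the Ricci curvature. We put one such form
in each of $k$ disjoint balls. The volume of a ball cancels in the Rayleigh
quotient of its form, so collapsing causes no trouble. The strainer is used
only to find the balls, along with independent distance functions on them.

The analytic ingredients are known. Replacing a distance function by a smooth
function with a nearby gradient and an $L^2$-bounded Hessian is an idea of
Cheeger and Colding \cite{CC}. Colding and Naber used the heat flow for this
purpose \cite{CN}, and our way of cutting off is that of Mondino and Naber
\cite[Section 3.1]{MN}. Wedge products of differentials of regular functions
serve as test forms in the work of Gigli \cite{Gigli} and Honda \cite{Honda}.
Closest in spirit is the paper of Charalambous and Lu \cite{CL}, who obtain
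test forms from Cheeger--Colding theory in order to compute essential spectra
of noncompact manifolds. Lemma \ref{lemopen} below is a version of the
openness of strainer maps \cite[\S 5]{BGP}, proved by the familiar
minimization argument of Ekeland's variational principle.

The test forms are constructed in Section \ref{sec2}. Theorems \ref{thmvol}
and \ref{thmstr} are proved in Section \ref{sec3}. Section \ref{sec4}, which
is not needed for the proofs, has the counterexamples.

\section{Exact test forms} \label{sec2}

In this section we associate an exact form to a ball on which some distance
functions are independent on average. Subsection \ref{subsec2.1} recalls the
smoothing properties of the heat flow. Subsection \ref{subsec2.2} has the
construction.

Both theorems are clear for a circle, so we assume from now on that $n \ge 2$.
We write $d_a = d(a, \cdot)$, $\Delta = \operatorname{div} \nabla$ on
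functions, and $\| \cdot \|$ for the $L^2$-norm on $M$. Balls are open. The
letter $C$ denotes positive constants that depend only on $n$.

If $\Ric_M \ge -(n-1) g_M$ then we have the Bishop--Gromov inequality
$\vol B(x,2) \le C \vol B(x,1)$, the Bochner inequality
\begin{equation} \label{bochner}
\tfrac12 \Delta |du|^2 \ge |\Hess u|^2 + \langle du, d\Delta u \rangle
- (n-1) |du|^2
\end{equation}
for smooth $u$, and the Laplacian comparison
\begin{equation} \label{laplace}
\Delta d_a \le (n-1) \coth d_a \le (n-1) \left( 1 + d_a^{-1} \right)
\end{equation}
in the sense of distributions on $M - \{a\}$. See \cite{Petersen} and
\cite[Chapter I]{SY}.

\subsection{Smoothing} \label{subsec2.1}

\begin{lemma} \label{lemheat}
Suppose that $\Ric_M \ge -(n-1) g_M$. Let $f$ be $L$-Lipschitz, let
$t \in (0,1]$ and put $u = e^{t\Delta} f$. Then
\begin{equation}
|du| \le CL, \qquad |u - f| \le CL \sqrt{t}, \qquad
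\|du\| \le \|df\|, \qquad \|\Hess u\|^2 \le \frac{n}{t} \|df\|^2.
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{bochner}), $(\partial_t - \Delta) |du|^2 \le 2(n-1)|du|^2$. The
maximum principle gives the first inequality for smooth $f$, and hence for
Lipschitz $f$ by approximation.

For the second, fix $y \in M$ and $t$, and put $w = \sqrt{d_y^2 + t}$. By
(\ref{laplace}), $\Delta w \le 2n/\sqrt{t}$ as distributions on $M$. The heat
kernel is positive with integral one, so
\[
|u(y) - f(y)| \le L \, (e^{t\Delta} w)(y) \le
L \left( w(y) + t \cdot \frac{2n}{\sqrt{t}} \right) = (2n+1) L \sqrt{t}.
\]

Expanding $f$ in eigenfunctions gives $\|du\| \le \|df\|$ and, since
$\lambda e^{-2t\lambda} \le t^{-1}$, also
$\|\Delta u\|^2 \le t^{-1} \|df\|^2$. Integrating (\ref{bochner}) gives
$\|\Hess u\|^2 \le \|\Delta u\|^2 + (n-1) \|du\|^2$, and the last inequality
follows.
\end{proof}

\subsection{A form supported in a ball} \label{subsec2.2}

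Given $\theta \in (0,1]$, call a ball $B(x,r)$
{\em $(p,\theta)$-nondegenerate} if there are points
$a_1, \ldots, a_p \in M - B(x,3r)$ with
\begin{equation} \label{nondeg}
\int_{B(x,r)} |\nabla d_{a_1} \wedge \ldots \wedge \nabla d_{a_p}|
\ge \theta \vol B(x,r).
\end{equation}
The gradients have length one almost everywhere, so such a ball is also
$(q,\theta)$-nondegenerate for $1 \le q \le p$.

\begin{proposition} \label{propform}
Suppose that $\Ric_M \ge -(n-1) r^{-2} g_M$ and that $B(x,r)$ is
$(p,\theta)$-nondegenerate, with $1 \le p \le n$. Then there is a smooth exact
$p$-form $\omega \neq 0$, with support in $B(x,2r)$, such that
\begin{equation} \label{rayleigh}
\|d^* \omega\|^2 \le C \theta^{-6} r^{-2} \|\omega\|^2.
\end{equation}
\end{proposition}
\begin{proof}
Rescale so that $r = 1$. Put $B = B(x,1)$ and $V = \vol(B)$, so that
$\vol B(x,2) \le CV$. Fix a smooth nonincreasing function $\phi$ that is one
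on $[0,1]$ and zero on $[\frac32, \infty)$. Put
\[
f_i = \phi(d_x) \cdot \left( 3 + d(a_i,x) - d_{a_i} \right).
\]
This function is $C$-Lipschitz with support in $B(x,2)$, so
$\|df_i\|^2 \le CV$. On $B$ we have $f_i \ge 2$ and
$\nabla f_i = - \nabla d_{a_i}$. On $B(x,2)$, both factors of $f_i$ are
$C$-Lipschitz and take values in $[0,5]$. By (\ref{laplace}), their Laplacians
there are at least $-C$. By the product rule, $\Delta f_i \ge -C$ on $B(x,2)$
as well. Hence for every nonnegative Lipschitz function $\zeta$ on $M$,
\begin{equation} \label{weak}
\int_M \langle df_i, d\zeta \rangle \le C \int_{B(x,2)} \zeta.
\end{equation}

Put $u_i = e^{t\Delta} f_i$, with $t \in (0,1]$ to be chosen. We apply
(\ref{weak}) to $\zeta = f_i - u_i + \sup |f_i - u_i|$, which lies between $0$
and $C\sqrt{t}$ by Lemma \ref{lemheat}. As $\|du_i\| \le \|df_i\|$, we get
\[
\|df_i - du_i\|^2 \le 2 \int_M \langle df_i, df_i - du_i \rangle
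\le C \sqrt{t} \, V.
\]
Since $|df_i|$ and $|du_i|$ are at most $C$, it follows from (\ref{nondeg})
and the Cauchy--Schwarz inequality that
\begin{equation} \label{wedge}
\int_B |du_1 \wedge \ldots \wedge du_p| \ge
\theta V - C \sum_{i=1}^p \int_B |df_i - du_i| \ge
\left( \theta - C t^{\frac14} \right) V.
\end{equation}
Take $t = c\theta^4$, with $c = c(n) > 0$ so small that the right-hand side of
(\ref{wedge}) is at least $\frac12 \theta V$, and $|u_1 - f_1| < \frac12$.
Then $u_1 > \frac32$ on $B$, while $u_1 < \frac12$ outside of $B(x,2)$.

Fix a smooth function $h$ with $h = 0$ on $(-\infty, \frac12]$ and $h' = 1$ on
$[\frac32, \infty)$. Put
\[
\omega = d \left( h(u_1) \, du_2 \wedge \ldots \wedge du_p \right)
= h'(u_1) \, du_1 \wedge \ldots \wedge du_p.
\]
This form is smooth and exact, with support in $B(x,2)$. It equals
$du_1 \wedge \ldots \wedge du_p$ on $B$, so
$\|\omega\|^2 \ge \frac14 \theta^2 V$ by the Cauchy--Schwarz inequality. On
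the other hand, using $|du_i| \le C$ and then Lemma \ref{lemheat},
\[
\|d^* \omega\|^2 \le C \|\nabla \omega\|^2 \le
C \Big( \|du_1\|^2 + \sum_{i=1}^p \|\Hess u_i\|^2 \Big)
\le \frac{CV}{t} \le C \theta^{-4} V.
\]
This gives (\ref{rayleigh}).
\end{proof}

\begin{corollary} \label{corballs}
Suppose that $\Ric_M \ge -(n-1) r^{-2} g_M$, and that there are
$(s,\theta)$-nondegenerate balls $\{B(x_j,r)\}_{j=1}^k$ with
$d(x_i,x_j) \ge 4r$ for $i \neq j$, where $1 \le s \le n$. Then
$\lambda_{k,p} \le C \theta^{-6} r^{-2}$ for $0 \le p \le s$.
\end{corollary}
\begin{proof}
For $1 \le p \le s$, Proposition \ref{propform} gives $k$ nonzero exact
$p$-forms with disjoint supports. Inequality (\ref{rayleigh}) then holds on
their $k$-dimensional span. The Hodge Laplacian preserves $\Image(d)$, where
it has no kernel and has quadratic form $\|d^* \omega\|^2$. By the minmax
principle, its $k^{th}$ eigenvalue on $\Image(d)$ is at most
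$C \theta^{-6} r^{-2}$. Hence so is $\lambda_{k,p}$. The case $p = 0$ follows,
because the positive spectrum on functions is the spectrum on exact $1$-forms.
\end{proof}

\section{Proofs of the estimates} \label{sec3}

In this section we find the balls required by Corollary \ref{corballs}. In
Subsection \ref{subsec3.1} the points $a_i$ are chosen by averaging. In
Subsection \ref{subsec3.2} they are taken from the strainer. The two
subsections are independent.

\subsection{Lower volume bound} \label{subsec3.1}

\begin{proof}[Proof of Theorem \ref{thmvol}]
Rescale so that $D = 1$. For $y \in M$, the part of $T_yM$ inside the cut
locus lies in the unit ball. By Bishop's inequality, the Jacobian of $\exp_y$
there is at most $2^{-n} \Lambda$, for some $\Lambda = \Lambda(n,K)$. Hence
$\vol B(y,R) \le \Lambda R^n$ for all $R > 0$. Similarly, for any linear
hyperplane $H \subset T_yM$ and any $\epsilon > 0$,
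\begin{equation} \label{slab}
\vol \{ a \in M : \dist(\nabla d_a(y), H) \le \epsilon \} \le
\Lambda \epsilon.
\end{equation}
Indeed, almost every such $a$ is $\exp_y \xi$ for a vector $\xi$ inside the
cut locus with $\dist(\xi,H) \le \epsilon$.

Put $\epsilon = \frac{v}{3\Lambda}$. Choose $r_0 = r_0(n,K,v) > 0$ with
$\Lambda (4r_0)^n \le \frac{v}{3}$ and $K \ge -r_0^{-2}$, and put
$r = r_0 k^{-\frac1n}$. We claim that every ball $B(x,r)$ is
$(n,\theta)$-nondegenerate, with $\theta = (\epsilon/3)^n$.

Put $A = M - B(x,3r)$. Both $B(x,3r)$ and the set in (\ref{slab}) have volume
at most $\frac13 \vol(M)$. So for any $y \in M$ and any proper subspace of
$T_yM$, the average over $a \in A$ of the distance from $\nabla d_a(y)$ to the
subspace is at least $\epsilon/3$. The norm of a wedge product of vectors is
the product of the distances from each vector to the span of the preceding
ones. Averaging over $a_n$, then over $a_{n-1}$, and so on, we find that
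$|\nabla d_{a_1} \wedge \ldots \wedge \nabla d_{a_n}|(y)$ has average at least
$\theta$ on $A^n$. Now integrate over $y \in B(x,r)$. By Fubini's theorem,
some $(a_1, \ldots, a_n) \in A^n$ satisfies (\ref{nondeg}), as claimed.

The $4r$-balls around a maximal $4r$-separated subset cover $M$, so this
subset has at least $v \Lambda^{-1} (4r)^{-n} \ge k$ elements. Corollary
\ref{corballs} gives $\lambda_{k,p} \le C \theta^{-6} r_0^{-2} k^{\frac2n}$.
\end{proof}

\subsection{Strainers} \label{subsec3.2}

Assume the hypotheses of Theorem \ref{thmstr}, with strainer
$\{a_i,b_i\}_{i=1}^s$ at $m$. Rescale so that $S = 1$. Fix
$\delta' = \delta'(s,\delta) \in (\delta, \frac{\pi}{2})$ that still satisfies
(\ref{quality}), and define $\sigma \in (0,1)$ by
\[
\sigma^2 = \cos \delta' - (s-1) \sin \delta'.
\]
By the law of cosines, the cosine of a comparison angle is a smooth function
of the three side lengths when the two adjacent sides are close to $1$. So
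there is a $\rho = \rho(s,\delta,K) \in (0, \frac14]$, with
$K \ge -\rho^{-2}$, such that (\ref{strainer}) remains true when $\delta$ is
replaced by $\delta'$ and $m$ is replaced by any $y \in B(m,2\rho)$.

For $a \neq y$, let $\Gamma_y(a) \subset T_yM$ be the convex hull of the unit
initial vectors of the minimal geodesics from $y$ to $a$. It is compact.

\begin{lemma} \label{lemindep}
If $y \in B(m,2\rho)$, $\alpha_i \in \Gamma_y(a_i)$,
$\beta_i \in \Gamma_y(b_i)$ and $c \in \R^s$ then
\begin{equation} \label{indep}
\Big| \sum_{i=1}^s c_i (\alpha_i - \beta_i) \Big| \ge 2 \sigma |c|.
\end{equation}
\end{lemma}
\begin{proof}
The conditions (\ref{strainer}) are unchanged if $a_i$ and $b_i$ are
interchanged for some $i$, so we can assume that each $c_i \ge 0$. By
Toponogov's theorem, the angle between two minimal geodesics from $y$ is at
least the comparison angle. Passing to convex combinations, we get
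$\langle \alpha_i, \beta_i \rangle \le - \cos \delta'$, and
$\langle \alpha_i, \beta_j \rangle \le \sin \delta'$ for $i \neq j$. With
$\alpha = \sum_i c_i \alpha_i$ and $\beta = \sum_i c_i \beta_i$, this gives
\[
\tfrac14 |\alpha - \beta|^2 \ge - \langle \alpha, \beta \rangle \ge
\cos \delta' \sum_i c_i^2 - \sin \delta' \sum_{i \neq j} c_i c_j
\ge \sigma^2 |c|^2. \qedhere
\]
\end{proof}

Define $F : M \rightarrow \R^s$ by $F_i = d_{b_i} - d_{a_i}$. Then $F$ is
$2\sqrt{s}$-Lipschitz and $F(m) = 0$.

\begin{lemma} \label{lemopen}
The image $F(B(m,\rho))$ contains $B(0,\sigma\rho) \subset \R^s$.
\end{lemma}
\begin{proof}
Given $z \in B(0,\sigma\rho)$, let $y$ minimize $|F - z| + \sigma d_m$ on $M$.
Comparing with the value at $m$ shows that $y \in B(m,\rho)$. Suppose that
$F(y) \neq z$, and put $c = \frac{z - F(y)}{|z - F(y)|}$. As $\alpha_i$ and
$\beta_i$ range over $\Gamma_y(a_i)$ and $\Gamma_y(b_i)$, the vectors
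$\sum_i c_i (\alpha_i - \beta_i)$ form a compact convex set $W$. By
(\ref{indep}), its shortest element has length at least $2\sigma$. If $\xi$ is
the unit vector in the direction of that element then
$\langle w, \xi \rangle \ge 2\sigma$ for all $w \in W$.

By the first variation formula \cite[Section 4.5]{BBI}, for $a \neq y$ the
right derivative of $d_a(\exp_y \tau\xi)$ at $\tau = 0$ is
$- \max_{\alpha \in \Gamma_y(a)} \langle \alpha, \xi \rangle$. Hence the right
derivative of $|F - z|$ along this geodesic is $- \langle w, \xi \rangle$ for
some $w \in W$, and so is at most $-2\sigma$. As $\sigma d_m$ is
$\sigma$-Lipschitz, this contradicts the choice of $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmstr}]
The ball $B(0,\sigma\rho)$ contains a closed cube of side
$\sigma\rho/\sqrt{s}$, and hence $k$ points of a cubical grid of spacing
$\sigma \rho k^{-\frac1s}/\sqrt{s}$. By Lemma \ref{lemopen}, they have
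preimages $x_1, \ldots, x_k \in B(m,\rho)$ under $F$. As $F$ is
$2\sqrt{s}$-Lipschitz, the preimages are at least $4r$ apart, where
\[
r = \frac{\sigma\rho}{8s} \, k^{-\frac1s}.
\]
Since $r \le \rho \le \frac14$, each $B(x_j,r)$ lies in $B(m,2\rho)$, the
strainer points lie outside of $B(x_j,3r)$, and
$\Ric_M \ge -(n-1) r^{-2} g_M$.

At almost every point of $B(m,2\rho)$, we can apply Lemma \ref{lemindep} with
$\alpha_i = - \nabla d_{a_i}$ and $\beta_i = - \nabla d_{b_i}$. It says that
the singular values of the map $c \mapsto \sum_i c_i \nabla F_i$ are at least
$2\sigma$. Thus
\[
(2\sigma)^s \le |\nabla F_1 \wedge \ldots \wedge \nabla F_s| \le
\sum_{q_1 \in \{a_1,b_1\}} \cdots \sum_{q_s \in \{a_s,b_s\}}
|\nabla d_{q_1} \wedge \ldots \wedge \nabla d_{q_s}|.
\]
For each $j$, one of the $2^s$ terms on the right has average at least
$\sigma^s$ on $B(x_j,r)$. So each $B(x_j,r)$ is $(s,\sigma^s)$-nondegenerate.
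For $0 \le p \le s$, Corollary \ref{corballs} gives
\[
\lambda_{k,p} \le C \sigma^{-6s-2} \rho^{-2} k^{\frac2s}. \qedhere
\]
\end{proof}

\section{Quality of the strainer} \label{sec4}

In this section we show that for $\delta = \frac{1}{10}$, the range $s \le 10$
given by (\ref{quality}) cannot be enlarged.

\begin{proposition}
If $11 \le s \le n$ then $k^{-\frac2s} \lambda_{k,0}(M)$ is unbounded as $k$
ranges over $\Z^+$ and $M$ ranges over the flat $n$-tori that have an
$s$-strainer of quality $\frac{1}{10}$ and size $1$, with $K = 0$.
\end{proposition}
\begin{proof}
We first find such a strainer at the origin of $\R^{s-1}$. Note that
$\sin \frac{1}{10} > 0.0998$ and $\cos \frac{1}{10} < 0.9951$. If $s \ge 12$,
let $\{a_i\}_{i=1}^s$ be the vertices of a regular simplex inscribed in the
unit sphere, and put $b_i = -a_i$. Then (\ref{strainer}) holds, as
$|\langle a_i, a_j \rangle| = \frac{1}{s-1} < \sin \frac{1}{10}$ for
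$i \neq j$.

If $s = 11$, let $\mu$ be a primitive eleventh root of unity. For
$1 \le j \le 11$, define vectors in $\C^5 = \R^{10}$ by
\[
A_j = \left( \sqrt{5/4} \, \mu^j, \mu^{2j}, \mu^{3j}, \mu^{4j}, \mu^{5j}
\right), \qquad
B_j = - \left( \sqrt{4/5} \, \mu^j, \mu^{2j}, \mu^{3j}, \mu^{4j}, \mu^{5j}
\right).
\]
Then $\langle A_j, B_j \rangle = -5$ and $|A_i| \, |B_j| = \sqrt{126/5}$. For
$i \neq j$, the identity
$\sum_{l=1}^5 \operatorname{Re} \mu^{l(i-j)} = - \frac12$ gives
$\langle A_i, B_j \rangle = \frac12$, $\langle A_i, A_j \rangle < 0$ and
$\langle B_i, B_j \rangle < 0$. The unit vectors $a_j = A_j/|A_j|$ and
$b_j = B_j/|B_j|$ therefore satisfy $\langle a_j, b_j \rangle < -0.996$, and
$\langle a_i, b_j \rangle < 0.0997$ for $i \neq j$. Again (\ref{strainer})
holds.

In either case the strainer embeds isometrically in the first factor of
$M_\epsilon = (\R/10\Z)^{s-1} \times (\R/\epsilon\Z)^{n-s+1}$. For fixed $k$
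and small $\epsilon$, the number $\lambda_{k,0}(M_\epsilon)$ is the $k^{th}$
positive eigenvalue of the first factor. By Weyl's law, the latter grows like
$k^{\frac{2}{s-1}}$.
\end{proof}

\begin{remark}
The step of \cite{Lott} that these examples affect is the assertion that the
strainer forces the limit space to have dimension at least $s$. The rest of
the argument there shows that $k^{-\frac2s} \lambda_{k,p}(M_i)$ is uniformly
bounded, for $p \le s$ and large $i$, whenever pointed $n$-manifolds $M_i$
with sectional curvatures at least $K$ converge to an Alexandrov space of
dimension at least $s$. This also follows from Theorem \ref{thmstr}. A regular
point of the limit has an $s$-strainer of quality $\frac{1}{2s}$, and for
large $i$ this yields an $s$-strainer in $M_i$ of quality $\frac1s$ and fixed
size.
\end{remark}

\end{document}
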